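\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\fra}{\mathfrak a}
\newcommand{\hex}{\Sigma_{\rm hex}}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}

\title[$\delta$-interactions and the honeycomb problem]{Schr\"odinger operators with $\delta$-interactions on planar partitions and the honeycomb problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which partition of the plane binds a quantum particle least when its boundary carries an attractive $\delta$-interaction. The main result is a spectral honeycomb theorem. Below a universal coupling threshold, the regular hexagonal network maximizes the bottom of the spectrum among all partitions into cells of area at most one, with no restriction on the shape of the cells or on the combinatorics. It is the only periodic maximizer, and each of its local deformations in this class creates a bound state. At strong coupling the inequality fails, even for a tiling by congruent cells. If the metric graph is prescribed instead of the areas, the regular honeycomb is optimal for every coupling.
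\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators with attractive $\delta$-interactions on planar networks are the standard model of leaky quantum graphs. A basic question is how the geometry of the network determines the ground state energy; see the survey \cite{E08}. Sharp answers are known for simple shapes. Bending a line creates a bound state \cite{EI01}, the circle has the highest ground state energy among loops of given length \cite{EHL06}, and the symmetric star has this property among stars with a given number of edges of a given length \cite{EL}. Local perturbations of periodic curves are studied in \cite{E26}. Behrndt, Exner and Lotoreichik \cite{BEL} developed the theory for boundaries of Lipschitz partitions, compared $\delta$ and $\delta'$-interactions by means of the chromatic number, and studied bound states caused by local deformations. To our knowledge, no optimal shape has been identified in a class of networks that have both cycles and branch points.

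In this paper we treat the optimization problem for partitions of the whole plane. For a network $\Sigma\subset\dR^2$ and $\alpha>0$ let $\lambda(\Sigma,\alpha)$ be the lower bound of the quadratic form
\[
\fra_{\Sigma,\alpha}[f]=\int_{\dR^2}|\nabla f|^2-\alpha\int_\Sigma f^2 ,
\]
that is, the bottom of the spectrum of $-\Delta-\alpha\delta_\Sigma$. Let $\hex$ be the boundary of the tiling by regular hexagons of unit area. Our main result, Theorem~\ref{thm:main}, states that there is a universal constant $\alpha_0>0$ such that
\begin{equation}\label{intro}
\lambda(\Sigma,\alpha)\le\lambda(\hex,\alpha),\qquad 0<\alpha\le\alpha_0,
\end{equation}
whenever all components of $\dR^2\setminus\Sigma$ have area at most one. These cells may be non-convex, multiply connected or arbitrarily small, and $\Sigma$ need not be periodic. The inequality is strict for every other periodic network and for every non-trivial local deformation of $\hex$ in this class. In the latter case a bound state appears.

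A restriction on $\alpha$ is necessary. In Theorem~\ref{thm:strong} we construct a tiling by translates of one cell of unit area for which \eqref{intro} is reversed for all large $\alpha$. Its edges are curved, which allows the vertices to move apart and weakens the tunnelling between them. The situation changes if the lengths of the edges are fixed. By Theorem~\ref{thm:bend}, inequality \eqref{intro} holds \emph{for every} $\alpha>0$ if $\Sigma$ is a length preserving deformation of $\hex$.

To first order in $\alpha$, inequality \eqref{intro} is the honeycomb theorem of Hales \cite{H01}, and we use his hexagonal isoperimetric inequality. The first order alone does not decide the question for any fixed $\alpha$, because competitors can have an arbitrarily small excess of length. We show that all higher order terms are controlled by this excess, uniformly over all partitions. Quantitative forms of Hales' results were obtained earlier in \cite{CM,CDM}; we prove the related variant that we need. Theorem~\ref{thm:bend} follows the scheme of \cite{EHL06}, which combines the Birman--Schwinger principle with Jensen's inequality. The new ingredient is a mean chord inequality for the hexagonal graph, an analogue of L\"uk\H{o}'s inequality for loops \cite{L66}.

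Spectral honeycomb problems have also been studied for decoupled cells. We mention \cite{BF,BFVV} for convex cells and the recent solution of the Dirichlet minimax problem \cite{Z26}. These are minimization problems for a cost assigned to each cell separately, whereas here the cells interact. The change of optimizer between weak and strong coupling resembles that found in \cite{FK} for the Robin Laplacian on a single domain. Our results leave three questions open. The value of $\alpha_0$ is not explicit, the equality case of \eqref{intro} is settled only for periodic networks and local deformations, and we do not identify the optimal partitions at strong coupling.

The paper is organized as follows. Section~\ref{sec:prelim} introduces networks, the ground state of the honeycomb and Hales' inequality. Section~\ref{sec:main} contains the main theorem, its consequences and the example at strong coupling. Length preserving deformations are treated in Section~\ref{sec:bend}. The stability estimate for Hales' inequality is proved in an appendix.

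\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the length of a curve and for the area of a region, $\|\cdot\|$ for the $L^2$-norm with respect to area, and $D_R$ for the open disc of radius $R$ about the origin. All functions are real.

\subsection{Networks and quadratic forms}

\begin{dfn}
A network $\Sigma\subset\dR^2$ is the union of a locally finite family of simple rectifiable arcs which meet only at endpoints. Its cells are the components of $\dR^2\setminus\Sigma$. The network is admissible if all cells have area at most one, and periodic if it is invariant under a lattice of rank two. We set
\[
\lambda(\Sigma,\alpha):=\inf_f\frac{\fra_{\Sigma,\alpha}[f]}{\|f\|^2}\in[-\infty,\infty),
\]
where $f\neq0$ runs over the compactly supported Lipschitz functions.
\end{dfn}

We call $\Sigma$ \emph{regular} if its length in every disc of radius $r\le1$ is at most $Cr$. In this case the form extends to a closed semibounded form on $H^1(\dR^2)$, and $\lambda(\Sigma,\alpha)$ is the minimum of the spectrum of the associated operator $-\Delta_{\Sigma,\alpha}$; cf.\ \cite{BEKS,BEL}.

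If $\Sigma$ is regular and periodic, then $\lambda(\Sigma,\alpha)$ is the lowest eigenvalue of the same form on the torus. One inequality follows by cutting off a periodic eigenfunction. For the other, pass from $f$ to the periodic function $(\sum_af(\cdot+a)^2)^{1/2}$, where $a$ runs over the lattice.

The integral kernel of $(-\Delta+k^2)^{-1}$ is $G_k(|x-y|)$, where
\[
G_k(r)=\int_0^\infty\frac{1}{4\pi s}\,e^{-k^2s-r^2/(4s)}\,ds .
\]
It is strictly decreasing in $k$ and $r$, and strictly convex as a function of $r^2$.

\subsection{The honeycomb and its ground state}

Put $c:=12^{1/4}$ and let $H$ be the closed cell of $\hex$ centred at the origin. It has area $1$, side $\ell=c/3=0.6204\ldots$, perimeter $2c$ and inradius $1/c$.

\begin{lem}\label{lem:u}
For every $\alpha>0$ one has $\lambda(\hex,\alpha)=-\kappa^2$ with $\kappa>0$. There is a positive Lipschitz function $u$, invariant under all symmetries of $\hex$, such that
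\begin{equation}\label{BS}
u(x)=\alpha\int_{\hex}G_\kappa(|x-y|)\,u(y)\,dy
\end{equation}
and, for all compactly supported Lipschitz functions $\zeta$,
\begin{equation}\label{GS}
\fra_{\hex,\alpha}[\zeta u]+\kappa^2\|\zeta u\|^2=\|u\nabla\zeta\|^2 .
\end{equation}
For small $\alpha$ we can normalize $u=1+w$ so that
\begin{equation}\label{small}
\|w\|_{W^{1,\infty}}\le C\alpha,\qquad 0\le\kappa^2-c\alpha\le C\alpha^2 .
\end{equation}
\end{lem}

\begin{proof}
Extend $p(x)=c|x|^2/4$ periodically from $H$. Since $\partial_\nu p=1/2$ on $\partial H$, we have $\Delta p=c-\delta_{\hex}$. On the torus the substitution $f=e^{\alpha p}g$ therefore turns the form into
\[
\int e^{2\alpha p}\big(|\nabla g|^2-(c\alpha+\alpha^2|\nabla p|^2)g^2\big).
\]
This gives the bounds on $\kappa^2$. The lowest eigenvalue is simple and has a positive eigenfunction $u=e^{\alpha p}g$, which thus inherits all symmetries. Moreover,
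\[
-\Delta g=2\alpha\nabla p\cdot\nabla g+(c\alpha+\alpha^2|\nabla p|^2-\kappa^2)g ,
\]
so $g\in W^{2,4}\subset C^1$. Normalize $g$ to have mean one. The $L^4$-estimate for the Laplacian on the torus gives $\|g-1\|_{W^{2,4}}\le C\alpha\|\nabla g\|_{L^4}+C\alpha^2\|g\|_{L^4}$. Hence $\|g-1\|_{W^{2,4}}\le C\alpha^2$ for small $\alpha$, which proves \eqref{small}. Finally, \eqref{BS} and \eqref{GS} follow from $(-\Delta+\kappa^2)u=\alpha u\delta_{\hex}$.
\end{proof}

\subsection{The hexagonal isoperimetric inequality}

A \emph{marked curve} $\Gamma$ is a closed, piecewise simple, rectifiable curve with $N\ge2$ marked points, not necessarily distinct, which divide it into $N$ edges. The curve may intersect itself. Let $L$ be its length and $A$ its signed area. For an edge $e$, let $x_e$ be the signed area enclosed by $e$ followed by its reversed chord, and let $\varepsilon_e$ be the length of $e$ minus that of the chord. With $\tau(x):=\max\{-\frac12,\min\{x,\frac12\}\}$ set
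\[
\Phi(\Gamma):=L+c\sum_e\tau(x_e)+0.0505\,(N-6)-2c\min\{1,A\}.
\]

\begin{thm}[{Hales \cite[Theorem 4]{H01}}]\label{thm:hales}
If $A\ge4\pi/(cN)^2$, then $\Phi(\Gamma)\ge0$. Equality holds only for the boundary of a regular hexagon of unit area, marked at its corners.
\end{thm}

For $N=6$ let $r(\Gamma)$ be the least $r$ such that, after a rigid motion, the marked points lie within distance $r$ of the corners of $H$ in counterclockwise order. Put
\[
\sigma(\Gamma):=|A-1|+r(\Gamma)^2+\sum_e\varepsilon_e .
\]
The following stable form of Theorem~\ref{thm:hales} is proved in the appendix.

\begin{prop}\label{prop:stab}
For every sufficiently small $\eta>0$ there are $d_0>0$ and $\mu\in(c,2\sqrt\pi)$ such that every marked curve with $A\ge4\pi/(\mu N)^2$ has one of the following properties.
\begin{itemize}
\item[\rm(g)] $N=6$, $r(\Gamma)\le\eta$, $\varepsilon_e\le\eta$ for all edges, and $\Phi(\Gamma)\ge d_0\,\sigma(\Gamma)$.
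\item[\rm(b)] $\Phi(\Gamma)\ge d_0(L+N)$.
\end{itemize}
\end{prop}

\section{A honeycomb theorem for $\delta$-interactions}\label{sec:main}

In this section we first consider \emph{local deformations} of $\hex$, that is, networks which coincide with $\hex$ outside a bounded set. General networks are then reduced to this case by gluing. We fix a small absolute constant $t>0$ and then a small $\eta>0$; the requirements on them appear in Step~I of the proof of Proposition~\ref{prop:test}. This fixes $d_0$ and $\mu$. Up to the end of that proof, all constants are independent of $\Sigma$ and $\alpha$.

\subsection{The excess of length controls the defects}

A \emph{patch} is a finite union of closed cells of $\hex$ which is a topological disc. For every $R$ there is a patch between $D_R$ and $D_{R+2}$: take the cells that meet $\overline{D_R}$ and fill in any holes.

Let $\Sigma$ be an admissible local deformation. Choose a patch $P$ such that all cells of $\hex$ that touch $\partial P$ or lie outside $P$ are cells of $\Sigma$. Choose a second patch $P'$ containing the $10$-neighbourhood of $P$. The \emph{excess} of $\Sigma$ is
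\[
X:=|\Sigma\cap P|-|\hex\cap P| .
\]
A star on an integral or a length over a subset of $P'$ means that $\partial P'$ is counted with weight $1/2$. Thus $|\Sigma\cap P'|^*=c|P'|+X$.

Theorem~\ref{thm:hales} does not apply to very small cells. We remove them by a variational version of the edge deletion in \cite[Remark~2.7]{H01}. Consider the finitely many networks $S$ that are unions of arcs of $\Sigma$ and contain $\hex\setminus\inter P$, and choose one that minimizes
\[
J(S):=\mu\,V(S)-|\Sigma\setminus S|,\qquad V(S):=\sum_{F\text{ cell of }S}(|F|-1)_+ .
\]
Since $J(\Sigma)=0$, we have
\begin{equation}\label{overflow}
\mu V(S)\le|\Sigma\setminus S| .
\end{equation}
By minimality no arc of $S$ has the same cell on both sides. The \emph{vertices} of $S$ are its points of degree at least three, and its \emph{edges} are the closures of the components of the remainder. An edge either lies in $\hex\setminus\inter P$ or has its relative interior in $\inter P$. In the second case we call it \emph{free}. Deleting a free edge $e$ of a cell $F$ increases $V$ by at most $\min\{1,|F|\}$. Hence
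\begin{equation}\label{edge}
|e|\le\mu\min\{1,|F|\}.
\end{equation}

No edge is a closed curve. Indeed, a closed free edge encloses one of its adjacent cells $F$, so $|e|\ge2\sqrt{\pi|F|}$, contrary to \eqref{edge}. Any other closed edge would be the whole boundary of a hexagon outside $P$, but such a boundary contains at least two vertices.

For a cell $F$ of $S$, traverse each boundary component with $F$ on the left and mark the vertices. If there are several components, translate them so that they share a marked point and concatenate them. This gives a marked curve $\Gamma_F$ with signed area $|F|$, length $L_F=|\partial F|$ and $N_F\ge2$ edges.

If all these edges are free, then \eqref{edge} and the isoperimetric inequality give $2\sqrt{\pi|F|}\le\mu N_F|F|$. Otherwise $F$ contains a cell of $\hex$, so $|F|\ge1$. In both cases Proposition~\ref{prop:stab} applies. We call $F$ \emph{good} if $\Gamma_F$ has property (g), and \emph{bad} otherwise. A good cell has six distinct marked points and therefore only one boundary component. For small $\eta$ it has area at least $1/2$ and diameter at most $2$. Define the \emph{total defect}
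\[
\cD:=|\Sigma\setminus S|+\sum_{F\text{ bad}}(L_F+N_F)+\sum_{F\text{ good}}\sigma(\Gamma_F).
\]
Cells that do not touch $P$ contribute nothing, and $\cD=0$ only if $\Sigma=\hex$.

\begin{lem}\label{lem:defect}
One has $\cD\le CX$. In particular $X\ge0$, with equality only for $\Sigma=\hex$.
\end{lem}

\begin{proof}
Let $n_0$ and $n_1$ be the numbers of vertices and edges of $S$ in $P'$. Let $n_\partial$ be the number of edges on $\partial P'$, and $n_2$ the number of vertices on $\partial P'$ that meet only two edges in $P'$. By Euler's formula there are at least $1-n_0+n_1$ cells in $P'$. Since $\sum_{F\subset P'}N_F=2n_1-n_\partial$ and $2n_1\ge3n_0-n_2$, we obtain
\[
\sum_{F\subset P'}(N_F-6)\le 6n_0-4n_1-n_\partial-6\le 2n_2-n_\partial-6=0 .
\]
The last equality holds because $n_2$ and $n_\partial$ are the same for $\hex$, for which both inequalities are equalities and the left side vanishes.

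The terms $\tau(x_e)$ cancel between adjacent cells and vanish on $\partial P'$. Also $\sum_{F\subset P'}\min\{1,|F|\}=|P'|-V(S)$. Using \eqref{overflow} we find
\[
\frac12\sum_{F\subset P'}\Phi(\Gamma_F)\le|S\cap P'|^*-c|P'|+cV(S)\le X-\Big(1-\frac c\mu\Big)|\Sigma\setminus S| .
\]
Now apply Proposition~\ref{prop:stab} to each term on the left.
\end{proof}

\subsection{Transplantation of the ground state}

\begin{prop}\label{prop:test}
There is $\alpha_0>0$ with the following property. For $0<\alpha\le\alpha_0$ and $\Sigma,P,P'$ as above there is a Lipschitz function $v$ with $\frac12\le v\le2$, $|\nabla v|\le1$ and $v=u$ outside $\inter P'$, such that
\[
E:=\int_{P'}\big(|\nabla v|^2+\kappa^2v^2\big)-\alpha\int_{\Sigma\cap P'}^*v^2\le-\frac\alpha2X .
\]
\end{prop}

\begin{proof}
{\bf Step I.} We replace the good cells by bi-Lipschitz images of $H$. Let $e$ be an edge of a good cell and write $\varepsilon=\varepsilon_e$. Parametrize $e$ with constant speed by $\gamma=(\gamma_1,\gamma_2)\colon[0,1]\to\dR^2$, in coordinates in which $\gamma(0)=0$ and $\gamma(1)=(\ell',0)$. The function $\ell'+\varepsilon-\gamma_1'$ is non-negative and has integral $\varepsilon$. Since $\ell'+\varepsilon\le1$, it follows that
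\[
|\gamma_1(s)-\ell's|\le\varepsilon,\qquad\int_0^1(\gamma_2')^2\le2\varepsilon .
\]
Let $g=\gamma_2'$ where $|\gamma_2'|\le t$ and $g=0$ elsewhere, so that $\int_0^1|\gamma_2'-g|\le2\varepsilon/t$. Put
\[
h(s):=\int_0^sg-s\int_0^1g,\qquad\widetilde\gamma(s):=(\ell's,h(s)).
\]
The arc $\widetilde e$ parametrized by $\widetilde\gamma$ has the same endpoints as $e$, and
\[
|h'|\le2t,\qquad\int_0^1(h')^2\le2\varepsilon,\qquad
\sup|\widetilde\gamma-\gamma|+\int_0^1\big||\widetilde\gamma'|-|\gamma'|\big|\le C\varepsilon .
\]
Consequently, for every Lipschitz function $q$,
\begin{equation}\label{replace}
\Big|\int_eq-\int_{\widetilde e}q\Big|\le C\varepsilon_e\|q\|_{W^{1,\infty}} .
\end{equation}
Both arcs lie within distance $C\sqrt\eta$ of the chord.

Let $F$ be good, and let $a_1,\dots,a_6$ be the corners of $H$. After a rigid motion the vertices of $F$ are $a_k+b_k$ with $|b_k|\le r(\Gamma_F)$. Define $\xi_F$ on $\partial H$ by
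\begin{equation}\label{xi}
\xi_F\big((1-s)a_k+sa_{k+1}\big):=(1-s)b_k+sb_{k+1}+h_k(s)n_k .
\end{equation}
Here $n_k$ is the outer unit normal of the $k$-th chord, and $h_k$ is the function $h$ of the $k$-th edge, with the sign and orientation for which ${\rm id}+\xi_F$ parametrizes $\widetilde e$. Extend $\xi_F$ to $H$ homogeneously of degree one. If $t$ and $\eta$ are small, then $|D\xi_F|\le1/2$. Undoing the rigid motion, we obtain from ${\rm id}+\xi_F$ an orientation preserving bi-Lipschitz map $\Psi_F$ of $H$ onto a set $\widetilde F$ bounded by the arcs $\widetilde e$. We take $\eta$ so small that $\widetilde F$, and the convex hull of $e\cup\widetilde e$, lie within distance $1/4$ of $F$ and of $e$, respectively.

\medskip\noindent{\bf Step II.} We construct $v$. Let $B$ be the union of the closures of the bad cells and $U:=\{y:\dist(y,B)>1/2\}$. For a good cell, $1_{\widetilde F}-1_F$ is almost everywhere the sum of the winding numbers of the six loops $\widetilde e-e$. When we sum over the good cells, the loops of edges between two good cells cancel. The other loops have winding number zero in $U$. Hence almost every point of $U$ lies in exactly one $\widetilde F$.

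Consider
\[
\widetilde w:=\sum_{F\text{ good}}1_{\widetilde F}\cdot w\circ\Psi_F^{-1}.
\]
By the symmetry of $w$, the traces of the two summands on a common arc $\widetilde e$ agree. The distributional gradient of $\widetilde w$ therefore has no jump part in $U$, and $|\widetilde w|+|\nabla\widetilde w|\le C\alpha$ there by \eqref{small}. Put
\[
z:=\min\{1,(\dist(\cdot,B)-1)_+\}\,\widetilde w,\qquad v:=1+z,\qquad q:=2z+z^2 .
\]
Then $z$ and $q$ are $O(\alpha)$ in $W^{1,\infty}(\dR^2)$, and $v=u$ outside $\inter P'$. Moreover,
\begin{equation}\label{Esplit}
E=-\alpha X-(c\alpha-\kappa^2)|P'|+E_1,\qquad
E_1:=\int_{P'}\big(|\nabla z|^2+\kappa^2q\big)-\alpha\int^*_{\Sigma\cap P'}q .
\end{equation}

Call a good cell $F$ \emph{inner} if $\dist(F,B)\ge3$. On $\widetilde F$ we then have $z=w\circ\Psi_F^{-1}$. The other good cells lie in the $5$-neighbourhood of the boundaries of the bad cells. This neighbourhood has area at most $C\sum_{F\text{ bad}}(L_F+N_F)$, so there are $O(\cD)$ such cells. The bad cells have total area $O(\cD)$ by \eqref{overflow}. If $m$ is the number of inner cells in $P'$, it follows that
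\begin{equation}\label{count}
|P'|=m+O(\cD).
\end{equation}

Both densities in $E_1$, with their coefficients, are $O(\alpha^2)$. Thus the set $\Sigma\setminus S$ and all cells that are not inner contribute $O(\alpha^2\cD)$. On the boundaries of the inner cells we use \eqref{replace}. Changing variables, we arrive at
\begin{equation}\label{Eone}
E_1=\sum_{F\subset P'\text{ inner}}I(\xi_F)+O(\alpha^2\cD),
\end{equation}
where, with $T$ the unit tangent of $\partial H$,
\[
\begin{split}
I(\xi):={}&\int_H\Big(\big|(1+D\xi)^{-\top}\nabla w\big|^2+\kappa^2(2w+w^2)\Big)\det(1+D\xi)\\
&-\frac\alpha2\int_{\partial H}(2w+w^2)\,|T+\partial_T\xi| .
\end{split}
\]

\medskip\noindent{\bf Step III.} We show that the terms of first order in $\xi_F$ cancel. The eigenvalue equation for $u$ on the torus gives $I(0)=c\alpha-\kappa^2$. By \eqref{small} and Taylor's formula,
\[
I(\xi)=I(0)+\Lambda(\xi)+O\big(\alpha^2\|\xi\|_{H^1(\partial H)}^2\big),\qquad
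|\Lambda(\xi)|\le C\alpha^2\|\xi\|_{H^1(\partial H)},
\]
for homogeneous $\xi$ with $|D\xi|\le1/2$. Here $\Lambda$ is linear and invariant under the symmetry group of $H$. By Step~I, $\|\xi_F\|^2_{H^1(\partial H)}\le C\sigma(\Gamma_F)$. Replacing $n_k$ in \eqref{xi} by the normal of the corresponding side of $H$ changes $\Lambda(\xi_F)$ by $O(\alpha^2\sigma(\Gamma_F))$. Hence
\[
I(\xi_F)=I(0)+\Lambda_0(b_1,\dots,b_6)+\sum_{k=1}^6\Lambda_1(h_k)+O\big(\alpha^2\sigma(\Gamma_F)\big)
\]
with linear functionals $\Lambda_0,\Lambda_1$ of norm $O(\alpha^2)$. By symmetry, $\Lambda_1$ is the same for all sides and is invariant under $h(s)\mapsto h(1-s)$. Also by symmetry, $\Lambda_0$ is a multiple of $\sum_ka_k\cdot b_k$. The polygon with vertices $a_k+b_k$ has area
\[
|F|-\sum_ex_e=1+\frac{\sqrt3}2\sum_ka_k\cdot b_k+O\big(r(\Gamma_F)^2\big).
\]
Since $||F|-1|\le\sigma(\Gamma_F)$, there is a number $\theta=O(\alpha^2)$, independent of $F$, such that
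\[
I(\xi_F)=I(0)+\sum_{e\subset\partial F}\big(\Lambda_1(h_e)-\theta x_e\big)+O\big(\alpha^2\sigma(\Gamma_F)\big).
\]
Seen from the cell on the other side of $e$, the data $h_e(s)$ and $x_e$ become $-h_e(1-s)$ and $-x_e$. So the summands cancel on edges between two inner cells. They vanish on $\partial P'$, and they are $O(\alpha^2)$ on each of the $O(\cD)$ remaining edges.

Thus \eqref{Eone} gives $E_1=m(c\alpha-\kappa^2)+O(\alpha^2\cD)$. By \eqref{small}, \eqref{Esplit}, \eqref{count} and Lemma~\ref{lem:defect} we conclude that $E\le-\alpha X+C\alpha^2X$. The assertion follows for small $\alpha_0$.
\end{proof}

\subsection{The main theorem and its consequences}

The upper length density of a network is $\rho(\Sigma):=\limsup_{R\to\infty}|\Sigma\cap D_R|/(\pi R^2)$. Note that $\rho(\hex)=c$.

\begin{thm}\label{thm:main}
There is $\alpha_0>0$ such that the following statements hold for all admissible networks $\Sigma$ and all $0<\alpha\le\alpha_0$.
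\begin{itemize}
\item[\rm(i)] One has $\rho(\Sigma)\ge c$ and
\[
\lambda(\Sigma,\alpha)\le\lambda(\hex,\alpha)-\frac\alpha8\big(\rho(\Sigma)-c\big)\le\lambda(\hex,\alpha).
\]
\item[\rm(ii)] If $\Sigma$ is periodic and not congruent to $\hex$, then $\lambda(\Sigma,\alpha)<\lambda(\hex,\alpha)$.
\item[\rm(iii)] If $\Sigma\ne\hex$ is a local deformation of $\hex$, then $\lambda(\Sigma,\alpha)<\lambda(\hex,\alpha)$.
\end{itemize}
\end{thm}

\begin{proof}
(iii) Let $v$ be as in Proposition~\ref{prop:test}, and let $\zeta$ be a compactly supported Lipschitz function equal to one on $P'$. For $\hex$ and $u$ the quantity $E$ vanishes. Comparison with \eqref{GS} therefore gives
\[
\fra_{\Sigma,\alpha}[\zeta v]+\kappa^2\|\zeta v\|^2=E+\|u\nabla\zeta\|^2 .
\]
Here $E\le-\alpha X/2<0$, and a logarithmic cut-off makes the last term arbitrarily small.

(i) By the coarea inequality, $\Sigma\cap\partial D_R$ is finite for almost every $R$. For such $R$,
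\[
\Sigma_R:=(\Sigma\cap D_R)\cup\partial D_R\cup(\hex\setminus D_R)
\]
is an admissible local deformation of $\hex$, and we may take $P'\subset D_{R+20}$. Its excess satisfies
\begin{equation}\label{XR}
0\le X_R=|\Sigma\cap D_R|-c\pi R^2+O(R),
\end{equation}
so $\rho(\Sigma)\ge c$. If the lengths of $\Sigma$ in unit discs are unbounded, translates of a fixed test function show that $\lambda(\Sigma,\alpha)=-\infty$. We may thus assume that they are bounded.

Let $v$ be the function of Proposition~\ref{prop:test} for $\Sigma_R$. Let $\zeta$ be the radial function which equals one on $D_{R-2}$, vanishes outside $D_{R-1}$ and is linear in between. The area of $P'\setminus D_{R-2}$ and the length of $\Sigma_R$ in this set are $O(R)$. Hence
\[
\fra_{\Sigma,\alpha}[\zeta v]+\kappa^2\|\zeta v\|^2\le-\frac\alpha2X_R+O(R).
\]
Divide by $\|\zeta v\|^2$, which lies between $\pi(R-2)^2/4$ and $4\pi R^2$. Letting $R\to\infty$ and using \eqref{XR} proves (i).

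(ii) Suppose that $\lambda(\Sigma,\alpha)=\lambda(\hex,\alpha)$. By (i), \eqref{XR} and Lemma~\ref{lem:defect}, the total defect of $\Sigma_R$ is $o(R^2)$. Assume that some cell $\Omega$ of $\Sigma$ is not a regular hexagon of unit area. Since $\Sigma$ is periodic and admissible, $\Omega$ is bounded. The number of its lattice translates in $D_{R-1}$ is of order $R^2$.

Consider such a translate, and let $S$ be the minimizing network for $\Sigma_R$. If the boundary of the translate is not contained in $S$, then a whole maximal unbranched arc of it has been deleted. By periodicity the lengths of these arcs are bounded below, and each belongs to at most two cells. Otherwise the translate is a cell of $S$. It is then either bad, or good with $\sigma$ bounded below by a positive constant, because only finitely many markings of $\partial\Omega$ can occur.

In all cases the translate contributes a fixed positive amount to $\cD$. This contradicts $\cD=o(R^2)$. So all cells are regular hexagons of unit area, and $\Sigma$ is congruent to $\hex$.
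\end{proof}

By scaling, the theorem applies to cells of area at most $A$ whenever $\alpha\sqrt A\le\alpha_0$. The length density does not see local defects, but by (iii) the spectrum does.

\begin{cor}
Let $\Sigma\ne\hex$ be a regular admissible local deformation of $\hex$ and let $0<\alpha\le\alpha_0$. Then $-\Delta_{\Sigma,\alpha}$ has an eigenvalue below the bottom of its essential spectrum.
\end{cor}

\begin{proof}
The trace map from $H^1(\dR^2)$ to $L^2$ of a bounded part of a regular network is compact. Hence $\fra_{\Sigma,\alpha}-\fra_{\hex,\alpha}$ is a compact form on $H^1(\dR^2)$, and the two operators have the same essential spectrum. Now use Theorem~\ref{thm:main}\,(iii).
\end{proof}

For a bounded Lipschitz domain $\Omega$ let $\lambda^{\rm R}(\Omega,a)$ be the lowest eigenvalue of the Robin form $\int_\Omega|\nabla f|^2-a\int_{\partial\Omega}f^2$.

\begin{cor}
Let the cells $\Omega_k$ of an admissible network be bounded Lipschitz domains and let $0<a\le\alpha_0/2$. Then $\inf_k\lambda^{\rm R}(\Omega_k,a)\le\lambda^{\rm R}(\inter H,a)$.
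\end{cor}

\begin{proof}
The form $\fra_{\Sigma,2a}[f]$ is the sum of the Robin forms of the restrictions of $f$. Hence $\inf_k\lambda^{\rm R}(\Omega_k,a)\le\lambda(\Sigma,2a)$. By mirror symmetry $u|_H$ is a positive Robin eigenfunction, so $\lambda(\hex,2a)=\lambda^{\rm R}(\inter H,a)$.
\end{proof}

\subsection{An example: a better tiling at strong coupling}

Let $Y$ be the union of three rays from the origin at angles $2\pi/3$. We use the identity
\begin{equation}\label{Y}
\lambda(Y,\alpha)=-\alpha^2/3
\end{equation}
from \cite[Section~3.4]{BEL}. The ground state is $u_Y(x)=\exp(-\frac{\alpha}{\sqrt3}\max_kx\cdot m_k)$, where $m_1,m_2,m_3$ are the unit bisectors of the three sectors.

\begin{thm}\label{thm:strong}
There is a periodic network $\Sigma_*$, whose cells are translates of a single domain of unit area bounded by six smooth arcs, such that
\[
\lambda(\Sigma_*,\alpha)>\lambda(\hex,\alpha)
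\]
for all sufficiently large $\alpha$.
\end{thm}

\begin{proof}
{\bf Step I.} We bound $\lambda(\hex,\alpha)$ from above. The Voronoi cell of a vertex of $\hex$ is an equilateral triangle $K$ whose sides bisect the three incident edges perpendicularly. On each such triangle let $f$ be the corresponding copy of $u_Y$. Adjacent triangles are mirror images, so $f$ is continuous and periodic. On a side of $K$, at distance $s$ from its midpoint,
\[
f=e^{-\alpha\ell/(4\sqrt3)-\alpha s/2},\qquad\partial_\nu f=-\frac{\alpha}{2\sqrt3}f .
\]
Green's formula gives, for $\alpha\ge1$,
\[
\int_K\Big(|\nabla f|^2+\frac{\alpha^2}3f^2\Big)-\alpha\int_{\hex\cap K}f^2=\int_{\partial K}f\,\partial_\nu f\le-C^{-1}e^{-\alpha\ell/(2\sqrt3)} .
\]
Since $\int_Kf^2\le1$ and $\ell/(2\sqrt3)<0.18$, we obtain for large $\alpha$
\begin{equation}\label{hexstrong}
\lambda(\hex,\alpha)\le-\alpha^2/3-e^{-0.18\alpha}.
\end{equation}

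\medskip\noindent{\bf Step II.} We construct $\Sigma_*$. In the torus $\dR^2/\dZ^2$ the closed discs of radius $R:=0.35$ about $(0,0)$ and $(\frac12,\frac12)$ are embedded and disjoint. The period torus of $\hex$ contains two vertices. By the isotopy theorem for discs \cite[Chapter~8, Section~3]{Hi}, there is an orientation preserving diffeomorphism of this torus onto $\dR^2/\dZ^2$ which maps small discs about the two vertices by similarities onto the two discs above.

Let $\Sigma_*$ be the image of $\hex$ under a lift of this map. Its cells are the $\dZ^2$-translates of one fundamental domain, so they have unit area. In each disc of radius $R$ about a vertex, $\Sigma_*$ coincides with a copy of $Y$.

\medskip\noindent{\bf Step III.} We bound $\lambda_*:=\lambda(\Sigma_*,\alpha)$ from below by an estimate of Agmon type \cite{A82}. We work on $\dR^2/\dZ^2$ and abbreviate $\fra=\fra_{\Sigma_*,\alpha}$. Let $\psi$ be the normalized ground state. By \eqref{hexstrong} we may assume $\lambda_*\le-\alpha^2/3$. For Lipschitz functions $g$,
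\begin{equation}\label{IMS}
\fra[g\psi]-\lambda_*\|g\psi\|^2=\|\psi\nabla g\|^2 .
\end{equation}

Let $\varrho$ be the distance to the set of vertices and $r_0:=0.005$. Put $Z:=-\chi_0\nabla\dist(\cdot,\Sigma_*)$, where $0\le\chi_0\le1$ is smooth, equals one on $\Sigma_*\cap\{\varrho\ge r_0\}$ and is supported in a thin neighbourhood of this set. Off $\Sigma_*$ the field $Z$ has bounded divergence. If $f$ vanishes on $\{\varrho\le r_0\}$, the divergence theorem for $f^2Z$ gives $\int_{\Sigma_*}f^2\le\|f\|\|\nabla f\|+C\|f\|^2$. Therefore
\begin{equation}\label{away}
\fra[f]\ge-(\alpha^2/4+C\alpha)\|f\|^2 .
\end{equation}

Let $\chi:=\min\{1,(\varrho/r_0-1)_+\}$ and $\varphi:=0.28\,\alpha\,(\varrho-2r_0)_+$, and take $g=\chi e^\varphi$ in \eqref{IMS}. Since $\varphi=0$ where $\chi<1$, inequality \eqref{away} yields
\[
\Big(\frac{\alpha^2}{12}-0.28^2\alpha^2-C\alpha\Big)\|\chi e^\varphi\psi\|^2\le r_0^{-2}.
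\]
As $0.28^2<1/12$, we have $\|\chi e^\varphi\psi\|\le1$ for large $\alpha$. In particular,
\[
\int_{\{\varrho\ge R-r_0\}}\psi^2\le e^{-0.56\,\alpha(R-3r_0)}\le e^{-0.187\alpha}.
\]

Finally take $g=\min\{1,(R-\varrho)_+/r_0\}$. Then $g\psi$ is supported in the two discs, so $\fra[g\psi]\ge-\frac{\alpha^2}3\|g\psi\|^2$ by \eqref{Y}. Also $\|g\psi\|^2\ge1/2$ for large $\alpha$. Hence \eqref{IMS} gives
\[
\lambda_*\ge-\alpha^2/3-2r_0^{-2}e^{-0.187\alpha}.
\]
Comparison with \eqref{hexstrong} completes the proof.
\end{proof}

\section{Length preserving deformations of the honeycomb}\label{sec:bend}

In this section the metric graph is fixed and $\alpha>0$ is arbitrary. A \emph{bending} is an injective continuous map $f\colon\hex\to\dR^2$ which has unit speed on every edge and whose image is a network. The edges may become curved, and the angles and areas are free. A bending is \emph{periodic} if $f(x+a)-f(x)$ is independent of $x$ for every $a$ in a sublattice of finite index of the period lattice of $\hex$.

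\subsection{A mean chord inequality}

The lines that contain edges of $\hex$ will be called \emph{mirrors}, and we identify each mirror with its reflection. The mirrors cut the plane into equilateral triangles. Each closed triangle meets $\hex$ in exactly one of its sides. The group $W$ generated by the mirrors preserves $\hex$ and acts simply transitively on the triangles.

Put $W_R:=\{g\in W:|g(0)|\le R\}$. For a bending $f$, the quantities
\[
d_R(x,y):=\Big(\frac1{\#W_R}\sum_{g\in W_R}|f(gx)-f(gy)|^2\Big)^{1/2},\qquad x,y\in\hex,
\]
are pseudometrics bounded by the path metric of $\hex$. Along a sequence $R_j\to\infty$ they converge locally uniformly to a pseudometric $d$. It is $W$-invariant, because $\#W_R$ is of order $R^2$, while $W_R$ and $W_Rh$ differ by $O(R)$ elements for each $h\in W$.

\begin{prop}\label{prop:chord}
For all $x,y\in\hex$ one has $d(x,y)\le|x-y|$.
\end{prop}

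\begin{proof}
The inequality is clear if $x$ and $y$ lie on a common edge. Any four vectors satisfy the classical quadrilateral inequality
\[
|a-b|^2+|a'-b'|^2-|a-b'|^2-|a'-b|^2=-2(a-a')\cdot(b-b')\le2|a-a'||b-b'| .
\]
Let $s$ be a mirror. Apply this to the images of $gx,gsx,gy,gsy$ under $f$ and average over $g$. The Cauchy--Schwarz inequality and the invariance of $d$ give
\begin{equation}\label{trap}
d(x,y)^2\le d(x,sy)^2+d(x,sx)\,d(y,sy).
\end{equation}

\medskip\noindent{\bf Step I.} We prove that $d(x,sx)\le|x-sx|$ for every mirror $s$. Suppose first that $s$ passes through an endpoint $o$ of an edge containing $x$. Let $\omega\in W$ be the rotation by $2\pi/3$ about $o$, so that $sx\in\{x,\omega x,\omega^2x\}$. Averaging the inequality $\sum_{i<j}|a_i-a_j|^2\le3\sum_{i=1}^3|a_i-a|^2$ gives
\[
d(x,\omega x)^2\le3\,d(x,o)^2\le3|x-o|^2=|x-\omega x|^2 .
\]
This settles the claim whenever $x$ lies in a closed triangle with a side on $s$.

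Next let $s,s_1,s_2$ be three distinct mirrors through one point. Write $p=d(x,sx)$, $p_i=d(x,s_ix)$ and $p_0=d(x,s_1s_2x)=d(x,s_1sx)$. Apply \eqref{trap} with the mirror $s_1$, first to $y=sx$ and then to $y=s_1s_2x$. Since $ss_1s=s_2$ and $s_2s_1s_2=s$, we obtain
\[
p^2\le p_0^2+p_1p_2,\qquad p_0^2\le p_2^2+p_1p .
\]
Adding these gives $(p+p_2)(p-p_1-p_2)\le0$, that is, $p\le p_1+p_2$.

If $x$ does not lie in a closed triangle with a side on $s$, then it lies in an open sector of angle $\pi/3$ with apex on $s$, bounded by two other mirrors $s_1,s_2$. In this case
\[
\dist(x,s)=\dist(x,s_1)+\dist(x,s_2),
\]
and both terms on the right are positive. The distances from $x$ to the mirrors form a discrete set, so the claim follows by induction on $\dist(x,s)$.

\medskip\noindent{\bf Step II.} Fix $x$, let $y$ run over a $W$-orbit, and argue by induction on $|x-y|$. If no mirror strictly separates $x$ from $y$, they lie in a common closed triangle and hence on a common edge. If a mirror $s$ does separate them, then
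\[
|x-y|^2=|x-sy|^2+|x-sx|\,|y-sy|
\]
and $|x-sy|<|x-y|$. The assertion follows from \eqref{trap}, Step~I and the induction hypothesis.
\end{proof}

\subsection{Optimality for all couplings}

\begin{thm}\label{thm:bend}
Let $f$ be a bending and $\Sigma=f(\hex)$. Then
\[
\lambda(\Sigma,\alpha)\le\lambda(\hex,\alpha)\qquad\text{for all }\alpha>0 .
\]
If $f$ is periodic, equality holds only if $f$ is the restriction of an isometry of $\dR^2$.
\end{thm}

\begin{proof}
Suppose that $\lambda(\Sigma,\alpha)\ge-k^2$ for some $0<k\le\kappa$. For the inequality it suffices to show that $k=\kappa$. For every test function $g$ we have $\alpha\int_\Sigma g^2\le\|\nabla g\|^2+k^2\|g\|^2$. By duality, every bounded density $\phi\ge0$ on $\Sigma$ with compact support satisfies
\begin{equation}\label{dual}
\alpha\int_\Sigma\int_\Sigma G_k(|x-y|)\,\phi(x)\phi(y)\,dx\,dy\le\int_\Sigma\phi^2 .
\end{equation}

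Fix $r\ge1$ and a side $e_0$ of $H$. Take $\phi=u\circ f^{-1}$ on $f(\hex\cap D_{R_j+r+1})$ and $\phi=0$ elsewhere. Each edge of $\hex$ equals $ge_0$ for exactly two $g\in W$. Hence the right side of \eqref{dual} is $(\frac12+o(1))\,\#W_{R_j}\int_{e_0}u^2$ as $j\to\infty$, and the left side is at least
\[
\frac\alpha2\sum_{g\in W_{R_j}}\int_{e_0}\int_{\hex\cap D_r}G_k(|f(gx)-f(gy)|)\,u(x)u(y)\,dy\,dx .
\]
Put
\[
M(x,y):=\liminf_{j\to\infty}\frac1{\#W_{R_j}}\sum_{g\in W_{R_j}}G_k(|f(gx)-f(gy)|).
\]
Let $j\to\infty$ and then $r\to\infty$. Fatou's lemma and \eqref{BS} give
\[
\int_{e_0}\int_{\hex}M(x,y)\,u(x)u(y)\,dy\,dx\le\frac1\alpha\int_{e_0}u^2=\int_{e_0}\int_{\hex}G_\kappa(|x-y|)\,u(x)u(y)\,dy\,dx .
\]
On the other hand, Jensen's inequality and Proposition~\ref{prop:chord} show that
\[
M(x,y)\ge G_k(d(x,y))\ge G_k(|x-y|)\ge G_\kappa(|x-y|).
\]
So these are equalities almost everywhere, and $k=\kappa$.

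If $f$ is periodic, the limits over $W_{R_j}$ are averages over finitely many cosets. Strict convexity and monotonicity then force $|f(gx)-f(gy)|=|x-y|$ for all $g\in W$ and almost all $(x,y)\in e_0\times\hex$. By continuity $f$ preserves all distances.
\end{proof}

\section{Appendix: Stability of the hexagonal isoperimetric inequality}

In this appendix we prove Proposition~\ref{prop:stab}. We use two standard consequences of the isoperimetric inequality for signed area; cf.\ \cite[Sections~5 and~6]{H01}. First, among all arcs with given endpoints and given $x_e$, the circular arc is the shortest. Second, $|e|\ge\sqrt{2\pi|x_e|}$.

\subsection{Curves close to the regular hexagon}

Let $N=6$, $r(\Gamma)\le\eta$ and $\varepsilon_e\le\eta$ for all edges. We show that $\Phi(\Gamma)\ge C^{-1}\sigma(\Gamma)$ if $\eta$ is small. Let $\Pi$ be the polygon of the marked points. After a similarity, its edge vectors are the complex numbers
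\[
\ell\omega^k\Big(1+\sum_{m=1}^4\xi_m\omega^{mk}\Big),\qquad\omega=e^{i\pi/3},\quad k=1,\dots,6,
\]
with small coefficients $\xi_m$. The term $m=5$ is absent because the polygon is closed. The area and perimeter of the normalized polygon are
\[
1+\tfrac13|\xi_1|^2-\tfrac13|\xi_3|^2-|\xi_4|^2,\qquad
2c+\tfrac{3\ell}2\big(|\xi_1|^2+|\xi_2-\overline{\xi_4}|^2+2(\operatorname{Im}\xi_3)^2\big)+O(|\xi|^3).
\]
Since $c=3\ell$, the perimeter minus $2c$ times the square root of the area equals
\[
\ell\big(\tfrac12|\xi_1|^2+\tfrac32|\xi_2-\overline{\xi_4}|^2+3(\operatorname{Im}\xi_3)^2+|\xi_3|^2+3|\xi_4|^2\big)+O(|\xi|^3).
\]
This quadratic form is positive definite. For the original polygon we conclude that
\[
|\partial\Pi|\ge2c\sqrt{|\Pi|}+C^{-1}|\xi|^2,\qquad r(\Gamma)\le C\big(|\xi|+\big||\Pi|-1\big|\big).
\]

Put $x:=\sum_ex_e$, so that $|\Pi|=A-x$. Comparison with circular arcs shows that the $x_e$ are small and that $\varepsilon_e\ge(6+o(1))x_e^2/\ell^3$ as $\eta\to0$. Since $\ell^3<1/4$, we have $x^2\le\frac14\sum_e\varepsilon_e$ for small $\eta$. Moreover, $2c\sqrt{1+y}\ge2c+cy-y^2/2$ for small $|y|$, because $c<2$. With $y=A-1-x$ we obtain
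\[
\begin{split}
\Phi(\Gamma)&=|\partial\Pi|+\sum_e\varepsilon_e+cx-2c\min\{1,A\}\\
&\ge C^{-1}|\xi|^2+\sum_e\varepsilon_e+c|A-1|-(A-1)^2-x^2\\
&\ge C^{-1}|\xi|^2+\frac34\sum_e\varepsilon_e+|A-1| .
\end{split}
\]
As $r(\Gamma)^2\le C(|\xi|^2+(A-1)^2+x^2)$, this proves the claim.

\subsection{Proof of Proposition~\ref{prop:stab}}

Fix a small $\eta$ and suppose that the proposition is false. By the previous subsection there are marked curves $\Gamma_j$ and numbers $\mu_j\downarrow c$, $d_j\downarrow0$ with
\[
A_j\ge\frac{4\pi}{(\mu_jN_j)^2},\qquad\Phi(\Gamma_j)<d_j(L_j+N_j),
\]
such that each $\Gamma_j$ violates one of the conditions $N=6$, $r(\Gamma)\le\eta$, $\varepsilon_e\le\eta$.

Since $|\tau(x_e)|\le\sqrt{|x_e|/2}\le|e|/(2\sqrt\pi)$ and $c/(2\sqrt\pi)<0.53$, every marked curve satisfies
\[
\Phi(\Gamma)\ge0.47L+0.0505N-4.1 .
\]
Hence $L_j$ and $N_j$ are bounded, and $\limsup_j\Phi(\Gamma_j)\le0$. After translations and passage to a subsequence, $N_j=N$ is constant, and the marked points and the numbers $x_e$ converge.

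Let $\Gamma$ be the marked curve that joins the limit points by circular arcs with the limiting values of $x_e$; degenerate arcs are allowed. Its signed area is $\lim A_j\ge4\pi/(cN)^2$. The length of each of its edges is at most the lower limit of the lengths of the corresponding edges of $\Gamma_j$. Thus $\Phi(\Gamma)\le\liminf_j\Phi(\Gamma_j)\le0$.

By Theorem~\ref{thm:hales}, $\Gamma$ is a regular hexagon of unit area marked at its corners, and $\Phi(\Gamma)=0$. It follows that $N=6$, $r(\Gamma_j)\to0$ and $L_j\to2c$. Therefore all $\varepsilon_e$ tend to zero, which contradicts the choice of $\Gamma_j$. \qed

\begin{thebibliography}{99}

\bibitem{A82} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BEL} J.~Behrndt, P.~Exner, V.~Lotoreichik, Schr\"odinger operators with $\delta$ and $\delta'$-interactions on Lipschitz surfaces and chromatic numbers of associated partitions, \emph{Rev. Math. Phys.} 26 (2014), 1450015.

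\bibitem{BEKS} J.\,F.~Brasche, P.~Exner, Yu.\,A.~Kuperin, P.~\v{S}eba, Schr\"odinger operators with singular interactions, \emph{J. Math. Anal. Appl.} 184 (1994), 112--139.

\bibitem{BF} D.~Bucur, I.~Fragal\`a, On the honeycomb conjecture for Robin Laplacian eigenvalues, arXiv:1706.10055.

\bibitem{BFVV} D.~Bucur, I.~Fragal\`a, B.~Velichkov, G.~Verzini, On the honeycomb conjecture for a class of minimal convex partitions, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7149--7179.

\bibitem{CDM} M.~Caroccia, K.~DeMason, F.~Maggi, On the emergence of almost-honeycomb structures in low-energy planar clusters, arXiv:2501.05373.

\bibitem{CM} M.~Caroccia, F.~Maggi, A sharp quantitative version of Hales' isoperimetric honeycomb theorem, arXiv:1410.6128.

\bibitem{E08} P.~Exner, Leaky quantum graphs: a review, \emph{Proc. Sympos. Pure Math.} 77 (2008), 523--564.

\bibitem{E26} P.~Exner, Discrete spectrum from local perturbations of leaky curves, arXiv:2601.18325.

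\bibitem{EHL06} P.~Exner, E.\,M.~Harrell, M.~Loss, Inequalities for means of chords, with application to isoperimetric problems, \emph{Lett. Math. Phys.} 75 (2006), 225--233.

\bibitem{EI01} P.~Exner, T.~Ichinose, Geometrically induced spectrum in curved leaky wires, \emph{J. Phys. A} 34 (2001), 1439--1450.

\bibitem{EL} P.~Exner, V.~Lotoreichik, Optimization of the lowest eigenvalue for leaky star graphs, arXiv:1701.06840.

\bibitem{FK} P.~Freitas, D.~Krej\v{c}i\v{r}\'{\i}k, The first Robin eigenvalue with negative boundary parameter, \emph{Adv. Math.} 280 (2015), 322--339.

\bibitem{H01} T.\,C.~Hales, The honeycomb conjecture, \emph{Discrete Comput. Geom.} 25 (2001), 1--22; arXiv:math/9906042.

\bibitem{Hi} M.\,W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{L66} G.~L\"uk\H{o}, On the mean length of the chords of a closed curve, \emph{Israel J. Math.} 4 (1966), 23--32.

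\bibitem{Z26} Y.~Zhang, The honeycomb conjecture for minimax spectral partitions, arXiv:2612.25114.

\end{thebibliography}

\end{document}
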